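\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbf H}
\newcommand{\GG}{\mathbf G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Hyperbolic manifolds of small Euler characteristic]{On compact arithmetic hyperbolic manifolds of small Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact orientable arithmetic hyperbolic manifold of dimension $2r\ge6$ has $|\chi|\ge 2N_r$, where $N_r$ is the numerator of $\prod_{j\le r}|\zeta_{\Q(\sqrt5)}(1-2j)|$. We deduce that in each of these dimensions the smallest arithmetic manifold is noncompact, as conjectured by Belolipetsky and Emery. In dimension $4$ we show that the least Euler characteristic of a compact orientable congruence manifold is exactly $16$.
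\end{abstract}

\maketitle

\section{Main results and discussion}

\subsection{A lower bound for the Euler characteristic}

All hyperbolic manifolds $M=\Gamma\bs\Hy^n$ in this paper are orientable and of finite volume, and $n=2r$ is even. The volume of $M$ is then proportional to $|\chi(M)|$, and $\chi(M)$ is even if $M$ is compact \cite[Theorem 1.2]{KZ}. Emery \cite{Em} proved that for $n\ge6$ the value $|\chi(M)|=2$ is not attained by a compact arithmetic manifold. Our first result replaces this with a much larger bound. Put $F=\Q(\sqrt5)$, and let $N_r$ be the numerator of the rational number $\prod_{j=1}^r|\zeta_F(1-2j)|$.

\begin{theorem}\label{thm:bound}
Let $r\ge3$. Every compact arithmetic hyperbolic manifold $M$ of dimension $2r$, over any field of definition, satisfies $|\chi(M)|\ge2N_r$.
\end{theorem}

The first values are in Table \ref{tab:main}. The bound given by the smallest compact arithmetic orbifold, which was determined by Belolipetsky \cite{B04,B07}, is less than $1$ for $n\le10$ and about $2$ for $n=12$.

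\begin{table}[ht]
\centering
\begin{tabular}{c|ccccc}
$n$&6&8&10&12&14\\ \hline
$2N_r$&134&48374&19966416874&$\approx1.59\cdot10^{19}$&$\approx9.03\cdot10^{27}$\\
$b_r$&16&4352&138149888&$\approx7.82\cdot10^{14}$&$\approx1.12\cdot10^{24}$
\end{tabular}
\medskip
\caption{The bounds of Theorems \ref{thm:bound} and \ref{thm:cusp}}
\label{tab:main}
\end{table}

\subsection{Compact and noncompact manifolds}

Belolipetsky and Emery \cite{BE14} conjectured that for $n\ne3$ the smallest hyperbolic $n$-manifold is noncompact. This is known for $n=2,4,6$, where there are examples with $|\chi|=1$ \cite{RT00,ERT}, and they proved it for arithmetic manifolds of dimension $n\ge30$. We settle the arithmetic case in all the remaining even dimensions.

\begin{theorem}\label{thm:cusp}
For $r\ge3$ there is a noncompact arithmetic hyperbolic manifold $M$ of dimension $2r$ with
\[
|\chi(M)|\le b_r:=2^{\,r^2+(r-3)^2+2}\prod_{j=1}^r(4^j-1)\,|\zeta(1-2j)|,
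\]
and $b_r<2N_r$. Hence every arithmetic hyperbolic $2r$-manifold of least volume is noncompact.
\end{theorem}

\subsection{Dimension four}

The smallest known compact hyperbolic $4$-manifolds have $\chi=16$. They were found by Conder and Maclachlan \cite{CM} and by Long \cite{Long}. No lower bound beyond $\chi\ge2$ comes from zeta values, because $N_2=1$, and this dimension was left open in \cite{Em}. We call an arithmetic manifold $\Gamma\bs\Hy^n$ a \emph{congruence manifold} if the preimage of $\Gamma$ in $\Spin(n,1)$ contains a congruence subgroup. For such manifolds we obtain the optimal bound.

\begin{theorem}\label{thm:four}
The least Euler characteristic of a compact congruence hyperbolic $4$-manifold is $16$.
\end{theorem}

Since $b_r\ge16$, the three theorems give the following.

\begin{cor}
A compact congruence hyperbolic manifold of even dimension $n\ge4$ has $|\chi|\ge16$. In particular it is not a rational homology sphere.
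\end{cor}

We do not decide whether a compact \emph{noncongruence} arithmetic $4$-manifold can have $\chi=2$. Nor do we claim that Theorem \ref{thm:bound} is sharp.

\subsection{Methods}

The starting point is Prasad's volume formula \cite{Pra}. The use of numerators of zeta values as an obstruction comes from \cite{B04,Em,BE14}. We control these numerators in all ranks at once by Kummer congruences. The manifolds of Theorem \ref{thm:cusp} cover the level two orbifolds studied by Ratcliffe and Tschantz \cite{RT97}. For related constructions in dimensions at most $8$, see \cite{RT00,ERT,EH}. Our example with $\chi=16$ uses the group $\Sp_4(4)$, as Long's examples do, and it may well be one of the known manifolds. The new part of Theorem \ref{thm:four} is the lower bound.

\section{Proof of Theorem \ref{thm:bound}}

\subsection{The volume formula}\label{ss:volume}

Let $M=\Gamma\bs\Hy^{2r}$ be compact and arithmetic, with $r\ge2$. We recall the setting of \cite[Section 2]{Em} and \cite[Section 3]{B04}. There is a totally real field $k$, of degree $d\ge2$ and discriminant $D$, and a quadratic space $(V,Q)$ over $k$, of signature $(2r,1)$ at one real place and positive definite at the others, with the following property. The group $\GG=\Spin(V)$ has a principal arithmetic subgroup $\Lambda=\GG(k)\cap\prod_vP_v$, with parahoric subgroups $P_v$ of maximal type, whose image $\overline\Lambda\subset\Isom^+(\Hy^{2r})$ is normalized by $\Gamma$.

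Let $T$ be the set of finite places at which $P_v$ is not hyperspecial, and let $q_v$ be the order of the residue field at $v$. Put
\[
c_j=\frac{(2j-1)!}{(2\pi)^{2j}},\qquad C(r)=c_1\cdots c_r,\qquad Z_r(k)=\prod_{j=1}^r|\zeta_k(1-2j)|.
\]
The functional equation reads $|\zeta_k(1-2j)|=D^{2j-1/2}(2c_j)^d\zeta_k(2j)$, and Prasad's formula becomes
\begin{equation}\label{eq:prasad}
|\chi(\overline\Lambda)|=2^{2-rd}Z_r(k)\prod_{v\in T}\lambda_v .
\end{equation}
The factors $\lambda_v$ are listed in \cite[Table 1]{Em}. They can all be written with a Gaussian binomial coefficient:
\begin{equation}\label{eq:lambda}
\lambda_v=(q_v^i\pm1)\binom ri_{q_v^2}\qquad(1\le i\le r),
\end{equation}
with the sign $+$ exactly when $\GG$ splits at $v$. So they are integers, at least $3$, in every rank.

Let $N_r(k)$ be the odd part of the numerator of $Z_r(k)$. Let $h$ and $h^+$ be the class number and the narrow class number of $k$.

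\begin{prop}\label{prop:two}
The index $[\Gamma:\Gamma\cap\overline\Lambda]$ is a power of $2$, at most $2^{\#T}h^+$. Moreover $2N_r(k)$ divides $\chi(M)$, and
\[
|\chi(M)|\ge\beta_r(k):=4D^{r^2+r/2}C(r)^d/h^+ .
\]
\end{prop}

\begin{proof}
The normalizer of $\overline\Lambda$ lies in $\SO(V)(k)$, and the kernel of the spinor norm on it is $\overline\Lambda$ (see \cite[Sections 1 and 2]{BP}). The spinor norms that occur are totally positive and have even valuation outside $T$. There are $h^+/h$ square classes of totally positive units, so there are at most $2^{\#T}\cdot h\cdot(h^+/h)$ such square classes in all. This proves the first assertion. The others follow from \eqref{eq:prasad}, since the $\lambda_v$ are integers greater than $2$ and $\chi(M)$ is even.
\end{proof}

It therefore suffices to show, for each $k\ne F$ and each $r\ge3$, that
\begin{equation}\label{eq:goal}
N_r(k)\ge N_r\qquad\text{or}\qquad\beta_r(k)\ge2N_r .
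\end{equation}
The case $k=F$ is covered because $N_r$ is odd, as we show next.

\subsection{Special values}

For $k$ quadratic write $\zeta_k=\zeta\cdot L_D$. We have
\begin{equation}\label{eq:gen}
\sum_{m\ge0}L_D(-m)\frac{t^m}{m!}=R_D(e^t),\qquad
R_D(x)=\frac{1}{1-x^D}\sum_{a=1}^D\Big(\frac Da\Big)x^a .
\end{equation}
Comparing coefficients gives Table \ref{tab:L}. It also gives the following values of $\zeta_F(1-2j)$ for $j=1,\dots,7$:
\begin{equation}\label{eq:values}
\frac1{30},\quad\frac1{60},\quad\frac{67}{630},\quad\frac{361}{120},\quad\frac{412751}{1650},\quad\frac{795286411}{16380},\quad\frac{568591843}{30}.
\end{equation}

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccccccc}
$D$&5&8&12&13&17&21&24&28\\ \hline
$-L_D(-1)$&2/5&1&2&2&4&4&6&8\\
$L_D(-3)$&2&11&46&58&164&308&522&904\\
$-L_D(-5)$&134/5&361&3362&66926/13&23164&71884&152166&355688
\end{tabular}
\medskip
\caption{Special values of $L_D$}
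\label{tab:L}
\end{table}

By the theorems of von Staudt and Kummer, the numerator of $\zeta(1-2j)$ is prime to $210$, and its denominator is
\[
m_j=2\prod_{(p-1)\mid2j}p^{1+\ord_pj}.
\]
Put $f_j=5^{1+\ord_5j}$ for odd $j$, and $f_j=1$ for even $j$.

\begin{lemma}\label{lem:kummer}
For $D=5,8,12,13,17$ put $e_D=1,0,1,1,2$ respectively. For all $j\ge1$:
\begin{enumerate}
\item $\ord_2L_D(1-2j)=e_D$;
\item $\ord_pL_D(1-2j)=0$ for $p=3,5,7$, unless $D=p=5$;
\item $f_jL_5(1-2j)$ is an integer prime to $5$.
\end{enumerate}
\end{lemma}

\begin{proof}
The character in \eqref{eq:gen} is primitive, so $R_D\in\Phi_D^{-1}\Z[x]$, where $\Phi_D$ is the cyclotomic polynomial. If $D$ is not a power of $p$, it follows that $R_D\in\Z_p[[x-1]]$. We have $L_D(-m)=(x\frac d{dx})^mR_D(1)$. Truncating the series, we see that for $m$ in any bounded range $L_D(-m)$ is a fixed $\Z_p$-linear combination of powers $a^m$ of integers. Thus it is $p$-integral, and for $m\ge1$ its class modulo $p$ depends only on $m$ modulo $p-1$. For $p=2$, its class modulo $8$ is the same for all odd $m\ge3$.

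With Table \ref{tab:L}, this proves everything except for $(D,p)=(8,2)$ and $(5,5)$. In the first case, the identity $R_8(e^t)\cosh2t=-\sinh t$ shows by induction that $L_8(1-2j)$ is an odd integer. In the second case we use the $5$-adic $L$-functions \cite[Chapters 5 and 7]{Wa}. For even $j$ we have $L_5(1-2j)\equiv L_5(-3)=2$ modulo $5$. For odd $j$, the number $L_5(1-2j)$ is the value at $s=1-2j$ of the $5$-adic zeta function, and the product of this function with $s-1$ takes unit values on $\Z_5$.
\end{proof}

The lemma shows that the denominator of $\zeta_F(1-2j)$ is a multiple of $30$, so $N_r$ is odd. This denominator divides $m_jf_j/2$, which divides $10j(4^j-1)$. If $\nu_j$ is the numerator of $\zeta_F(1-2j)$, we thus have for $j\ge4$
\begin{equation}\label{eq:nu}
\frac{N_j}{N_{j-1}}\le\nu_j\le\frac{m_jf_j}{2}\,|\zeta_F(1-2j)|\le41\,j\,4^j\,5^{2j-1/2}c_j^2 .
\end{equation}
For a nonzero rational number $x$, let $x'$ be $|x|$ with all factors $2,3,5,7$ removed from its numerator and denominator. Clearly $N_r(k)\ge Z_r(k)'$.

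\subsection{The discriminants $8$, $12$, $13$ and $17$}

Table \ref{tab:L} gives $Z_3(k)'\ge11\cdot361>N_3$ for these four fields. For $j\ge4$ we have $L_D(2j)/L_5(2j)>0.99$. Hence Lemma \ref{lem:kummer} and \eqref{eq:nu} give
\[
\frac{\zeta_k(1-2j)'}{\nu_j}\ge\frac{0.99\cdot2^{1-e_D}(D/5)^{2j-1/2}}{f_jm_j'}\ge\frac{1.6^{\,2j-1/2}}{f_jm_j'} .
\]
We multiply these inequalities for $4\le j\le r$. The numerators contribute $1.6^{(r-3)(r+7/2)}$. Also $f_4\cdots f_r\le5^{r-3}$: this is clear for $r=4$, and for $r\ge5$ the exponent is at most $(r-3)/2+(r-1)/4$.

A prime $p\ge11$ occurs in $m_4\cdots m_r$ only if $p\le2r+1$, and then with exponent
\[
\sum_{i\ge0}\Big\lfloor\frac{2r}{(p-1)p^i}\Big\rfloor\le\frac{2rp}{(p-1)^2}.
\]
At most $2(r-3)/3$ integers in $[11,2r+1]$ are prime to $6$, and $p\log p/(p-1)^2<0.264$ for $p\ge11$. So $\log(m_4'\cdots m_r')\le0.352\,r(r-3)$. Since $\log1.6>0.47$ and $\log5<1.61$, we obtain
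\[
\log\frac{Z_r(k)'}{N_r}\ge(r-3)\big(0.47(r+3.5)-1.61-0.352\,r\big)\ge0 .
\]
This proves \eqref{eq:goal} for these fields.

\subsection{The other fields}

Now let $D\ge21$. We use the standard tables of totally real fields, and the bound $D>6.5^d$ for $d\ge5$ \cite{Odl}. We have
\[
C(3)>1.9\cdot10^{-7},\qquad C(4)>3.9\cdot10^{-10},\qquad C(5)>1.4\cdot10^{-12}.
\]
Moreover $c_4>0.002$, and $c_j$ increases for $j\ge3$.

\begin{lemma}\label{lem:step}
If $\beta_r(k)\ge2N_r$ for some $r\ge3$, then the same holds for all larger $r$.
\end{lemma}

\begin{proof}
By \eqref{eq:nu} it suffices that $(D/5)^{2j-1/2}c_j^{d-2}\ge41j4^j$ for $j\ge4$. From $j$ to $j+1$ the left side grows by a factor at least $17$, and the right side by a factor at most $5$. For $j=4$ the right side is $41984$. The left side exceeds $47000$ if $d=2$, and $54000$ if $d=3$. For larger $d$, use $D\ge49\cdot6^{d-3}$ and $6^{15/2}c_4>1$.
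\end{proof}

We have $h^+\le2^{d-1}h$ and $h\le16(\pi/12)^dD$ \cite[Section 7.2]{BE12}, so
\[
\beta_3(k)\ge\tfrac12\,(6C(3)/\pi)^dD^{19/2}.
\]
This exceeds $134$ if $d\ge5$. It also does so for $d=2,3,4$ when $D\ge41,229,1125$ respectively. The remaining fields all have $h^+\le2^{d-1}$, and they fall into three groups.

For the quadratic fields with $D=29,33,37,40$, the cubic fields with $D=148,169$, and the quartic field with $D=725$, the definition gives $\beta_3(k)>160$.

For $D=21,24,28$, Table \ref{tab:L} shows that $N_3(k)$ is divisible by $17971$, $3623$, $113$ respectively. Moreover $\beta_4(k)>10^5>2N_4$.

For the cubic fields with $D=49$ and $81$, by \cite[Table 2]{Em} the number $Z_3(k)$ is
\[
\frac1{21}\cdot\frac{79}{210}\cdot\frac{7393}{63}\qquad\text{and}\qquad\frac19\cdot\frac{199}{90}\cdot\frac{50353}{27}.
\]
These numerators have no prime factor up to $23$. A prime $p$ can divide the denominator of $\zeta_k(-7)$ only if $[k(\mu_p):k]$ divides $8$ \cite{DR}, which forces $p\le23$. So $N_r(k)\ge79\cdot7393>N_r$ for $r=3,4$. Finally $\beta_5(k)>8\cdot10^{10}>2N_5$.

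By Lemma \ref{lem:step}, \eqref{eq:goal} holds in all cases. This proves Theorem \ref{thm:bound}. \qed

\section{Proof of Theorem \ref{thm:cusp}}

\subsection{The construction}

Let $\cL=\Z^{n+1}$ with the form $x\cdot x=-x_0^2+x_1^2+\dots+x_n^2$, and let $\Delta$ be the group of its automorphisms that preserve $\Hy^n$. Put $\varepsilon=1$ if $r\equiv0,1\pmod4$, and $\varepsilon=-1$ otherwise. The volume formula of Ratcliffe and Tschantz \cite{RT97} states that
\[
|\chi(\Delta)|=(1+\varepsilon2^{-r})Z_r(\Q).
\]
Let $w=(1,\dots,1)$, so that $x\cdot x\equiv x\cdot w\pmod2$. Then $\cL/2\cL=\F_2w\oplus E$ with $E=w^\perp$. The form $\frac12x\cdot x$ on $E$ is nondegenerate. It has type $\varepsilon$, because its Gauss sum is the real part of $(1+i)^n(1-i)$, which is $\varepsilon2^r$. So the level two subgroup $\Delta(2)$ has index at most
\[
|\mathrm O^\varepsilon_{2r}(2)|=2^{r^2-r+1}(2^r-\varepsilon)\prod_{j<r}(4^j-1).
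\]
It follows that
\begin{equation}\label{eq:level2}
|\chi(\Delta(2))|\le2^{(r-1)^2}\prod_{j=1}^r(4^j-1)|\zeta(1-2j)| .
\end{equation}

For $g\in\Delta(2)$ let $X_g$ be the reduction of $(1-g)/2$ modulo $2$. This is a symmetric matrix, and $g\mapsto X_g$ is a homomorphism to an additive group. Put $u=r-3$, and let $a_1,a_1^*,\dots,a_u,a_u^*$ be part of a symplectic basis of $E$. Define $\Gamma\subset\Delta(2)$ by the linear conditions
\[
X_gw=0,\qquad X_ga_i\cdot a_j=0\quad(i<j),\qquad X_ga_i\cdot a_j^*=0\quad(i\le j).
\]
There are $2r+1+u^2$ conditions, so $|\chi(\Gamma)|\le b_r$ by \eqref{eq:level2}. For $g\in\Gamma$ we have $\operatorname{tr}X_g=X_gw\cdot w=0$. Thus $\det g\equiv1\pmod4$, and $g$ preserves the orientation.

We claim that $\Gamma$ is torsion-free. By Minkowski's lemma, a nontrivial element $g\in\Gamma$ of finite order is an involution. Then $Y=(1-g)/2$ is an integral orthogonal projection, so the lattice $Y\cL$ is unimodular. It is positive definite, because $g$ fixes a point of $\Hy^n$. It is even, because $x\cdot w=x\cdot Yw\equiv0\pmod2$ for $x\in Y\cL$. Its rank is therefore at least $8$. This is impossible for $r=3$. For $r>3$ it shows that $1-X_g$ has rank at most $2r-8=2u-2$ on $E$.

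On the other hand, consider the symmetric form $(1-X_g)x\cdot y$ on the span of the $a_i$ and $a_i^*$. It vanishes on all pairs $(a_i,a_j)$; for $i=j$ this is because $Y\cL$ is even. Its values on the pairs $(a_i,a_j^*)$ form a unitriangular matrix. So it has rank $2u$, a contradiction.

Thus $\Gamma\bs\Hy^n$ is a noncompact arithmetic manifold with $|\chi|\le b_r$.

\subsection{The comparison}

For $r\le7$ the inequality $b_r<2N_r$ is in Table \ref{tab:main}, which is computed from \eqref{eq:values}. We also find $2Z_7(F)'=2N_7/143>50\,b_7$.

For $j\ge8$ we have $b_j/b_{j-1}<2^{6j-8}|\zeta(1-2j)|$. Lemma \ref{lem:kummer} gives $\zeta_F(1-2j)'\ge30|\zeta_F(1-2j)|$. Hence
\[
\frac{\zeta_F(1-2j)'}{b_j/b_{j-1}}\ge\frac{30\,|L_5(1-2j)|}{2^{6j-8}}\ge\frac{59\cdot5^{2j-1/2}c_j}{2^{6j-8}} .
\]
The last expression exceeds $0.8$ for $j=8$. From $j$ to $j+1$ it is multiplied by $25\cdot2j(2j+1)/(256\pi^2)>2$. So $2N_r\ge2Z_r(F)'>40\,b_r$ for all $r\ge8$. Together with Theorem \ref{thm:bound}, this proves Theorem \ref{thm:cusp}. \qed

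\section{Proof of Theorem \ref{thm:four}}

We work over $F$, which has $h^+=1$. We write $\cO_v$ for the ring of integers of $F_v$. The subscripts $2$ and $5$ denote the places above $2$ and $5$, so $q_2=4$ and $q_5=5$. The next values of $q_v$ are $9$ and $11$.

If $k=F$, $r=2$ and $T=\emptyset$, then $\overline\Lambda$ is unique up to conjugacy and has $\chi=1/7200$. It is the rotation subgroup $W^+$ of the Coxeter group $W=[5,3,3,3]$ (see \cite{B07,Em}). In this case $P_v\cong\Sp_4(\cO_v)$ for all $v$.

\subsection{An example with $\chi=16$}\label{ss:char}

Let $K$ be the kernel of $\Sp_4(\cO_2)\to\Sp_4(4)$, and let $\eta\in\Sp_4(\cO_2)$ have order $17$. Identify $\F_4^4$ with $\F_{256}$ so that $\eta$ acts as a $17$th root of unity. The $\eta$-invariant quadratic forms are
\[
Q_\gamma(x)=\Tr_{16/4}(\gamma x^{17})\qquad(\gamma\in\F_{16}).
\]
Their polar forms are $\Tr_{16/4}(\gamma[x,y])$, where $[x,y]=xy^{16}+x^{16}y$ is alternating and $\F_{16}$-bilinear. These are all the invariant alternating forms, and we may assume that the symplectic form $\langle\,,\rangle$ corresponds to $\gamma=1$. The normalizer of $\langle\eta\rangle$ in $\Sp_4(4)$ is a group $17{:}4$, generated by $\eta$ and $x\mapsto x^4$.

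The level four subgroup $K(4)$ is topologically generated by the transvections $y\mapsto y+4c\langle y,x\rangle x$, which are squares in $K$. The quotient $K/K(4)$ is the space of symmetric tensors in $\F_4^4\otimes\F_4^4$, which is dual to the space of quadratic forms. So the $\eta$-invariant continuous homomorphisms $K\to\F_2$ are the maps $\psi_\gamma=\Tr_{4/2}\circ\,Q_\gamma$. An element of order $4$ in $17{:}4$ takes $\psi_\gamma$ to $\psi_{\gamma^4}$.

Let $\Pi\subset\cO_2^4$ be a plane with a basis $x,y$ such that $\langle x,y\rangle=1$. Let $z_\Pi\in K$ act as $-1$ on $\Pi$ and as $1$ on $\Pi^\perp$. These elements are conjugate in $\Sp_4(\cO_2)$. The tensor of $z_\Pi$ is $x\otimes y+y\otimes x$. Put $\xi=[x,y]\in\F_{16}$. Then $\xi+\xi^4=1$, and every solution of this equation occurs. We have
\begin{equation}\label{eq:psi}
\psi_\gamma(z_\Pi)=\Tr_{16/2}(\gamma\xi),\qquad\psi_\gamma(-1)=\Tr_{16/2}(\gamma).
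\end{equation}
For the second formula choose $a,b$ with $[a,b]=1$, and write $-1=z_\Pi z_{\Pi^\perp}$, where the two planes reduce to the spans of $a,\xi b$ and of $\xi^4a,b$.

Let $\omega\in\F_4\smallsetminus\F_2$, and let $H_2$ be generated by $\eta$ and $\ker\psi_\omega$. By \eqref{eq:psi}, $H_2$ contains $-1$ and no $z_\Pi$. Suppose that $g\in H_2$ and $g^2=\pm1$. Then $g\in K$, so $g^2\equiv1\pmod4$, and $(1-g)/2$ is an integral projection. Since $g$ is not a $z_\Pi$, we get $g=\pm1$. Thus all elements of prime order in $H_2/\{\pm1\}$ have order $17$, and $W^+$ has no element of this order.

So $H_2$ defines a torsion-free congruence subgroup of $W^+$. Its index is $2|\Sp_4(4)|/17=115200$, and its Euler characteristic is $16$.

\subsection{Reduction to the places $2$ and $5$}

From now on suppose that $M=\Gamma\bs\Hy^4$ is a compact congruence manifold with $\chi=\chi(M)\le14$. Belolipetsky proved that a compact arithmetic $4$-manifold with $\chi\le16$ is defined over $F$ \cite[Theorem $5.5'$]{B07}. His statement also places $\Gamma$ in $W^+$. We use only the assertion about the field, and treat the case $T\ne\emptyset$ directly.

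We keep the notation of Section \ref{ss:volume}. Put $I=[\overline\Lambda:\Gamma\cap\overline\Lambda]$. By \eqref{eq:prasad} and Proposition \ref{prop:two},
\begin{equation}\label{eq:I}
I\prod_{v\in T}\lambda_v=7200\cdot2^a\chi,\qquad0\le a\le\#T .
\end{equation}
The odd part of this number divides $3^3\cdot5^3\cdot7$. Since $q_v\equiv0,\pm1\pmod5$, the number $q_v^2+1$ is not divisible by $3$, $4$, $5$ or $7$. So it has a prime factor $\ell_v\ge13$.

By \eqref{eq:lambda}, it follows that $\GG$ is nonsplit at each $v\in T$, with $\lambda_v=q_v^2-1$. The group $\GG$ is also nonsplit at both real places, so $\#T$ is even. The finite reductive quotient $G_v$ of $P_v$ is $\SL_2(q_v^2)$ for $v\in T$, and $\Sp_4(q_v)$ otherwise.

Let $H$ be the closure in $P=\prod_vP_v$ of the preimage of $\Gamma\cap\overline\Lambda$. By the congruence hypothesis and strong approximation, this preimage is $\Lambda\cap H$, and $[P:H]=I$. Since $\Gamma$ is torsion-free,
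\begin{equation}\label{eq:free}
\text{every finite subgroup of $\overline\Lambda$ acts freely on $P/H$.}
\end{equation}

We need two facts about subgroups. Write $q=q_v$, which is a prime $p$ or its square.

\smallskip
(a) \emph{A proper subgroup of $G_v$ of order divisible by $\ell_v$ lies in a subgroup of index $q^2(q^2-1)/2$. The latter is of the form $\SL_2(q^2).2$ if $G_v=\Sp_4(q)$. It is the normalizer of a cyclic group of order $q^2+1$ if $G_v=\SL_2(q^2)$.}

This is read from the lists of maximal subgroups \cite[Tables 8.1, 8.2, 8.12--8.14]{BHR}.

\smallskip
(b) \emph{If $p$ is odd, a proper open subgroup of $P_v$ that maps onto $G_v$ has index a power of $p$ greater than $\ell_v$.}

Indeed, the kernel of $P_v\to G_v$ has a filtration whose quotients are the Lie algebra of $G_v$ and, for $v\in T$, the $4$-dimensional orthogonal module. The subgroup meets one of these quotients in a proper submodule. They have no trivial composition factors, so an element of order $\ell_v$ acts nontrivially on the quotient by this submodule. This quotient therefore has more than $\ell_v$ elements.

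\smallskip
The index of $H\cap P_v$ in $P_v$ divides $I$. Its $p$-part is thus at most $27$ for $p=3$ (where $\ell_v=41$), at most $7$ for $p=7$, and trivial for $p>7$. By (a) and (b), $H$ contains $P_v$ for all $v\ne2,5$. Likewise $H\cap P_5$ is either $P_5$ or of index greater than $13$.

Let $J_2\subset G_2$ and $J_5\subset G_5$ be the images of $H$. By (a), their only possible common composition factor has order $2$. So the image of $H$ in $J_2\times J_5$ has index a power of $2$. It follows that
\begin{equation}\label{eq:three}
\ord_3I=\ord_3[G_2:J_2]+\ord_3[G_5:J_5].
\end{equation}
If $J_2$ is proper, it lies in a subgroup of index $120$. If $J_5$ is proper, it lies in a subgroup of index $300$. Each subgroup $\SL_2(16).2$ of $\Sp_4(4)$ contains a conjugate of $17{:}4$.

\subsection{The case $T\neq\emptyset$}

Let $B(x,y)=Q(x+y)-Q(x)-Q(y)$. Scale $Q$ by a totally positive element so that its determinant has odd valuation exactly at the places of $T$. Then each $P_v$ is the stabilizer of a lattice
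\[
\cL_v=U_v\perp\cO_ve_v .
\]
Here $U_v$ has rank $4$ and its reduction is nondegenerate of minus type. The value $Q(e_v)$ is a uniformizer for $v\in T$, and a unit otherwise.

For $b\in\{0,1\}$, call $(y,y')$ a \emph{$b$-pair} if $Q(y)=Q(y')=1$ and $B(y,y')=b$. The Clifford product $yy'$ lies in the spin group, and it acts as a rotation of order $b+2$. The reduction of $U_v$ is the sum of a hyperbolic and an anisotropic plane, so it contains every nonzero binary quadratic form. By Hensel's lemma, $U_v$ contains $b$-pairs that are independent modulo $v$.

\begin{lemma}\label{lem:glob}
Let $(y_v,y_v')$ be a $b$-pair in $\cL_v$ for each $v$. If an open subgroup $H'\subset P$ contains $(y_vy_v')_v$, then $\Lambda\cap H'$ contains an element that acts on $\Hy^4$ with order $b+2$.
\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem, $V$ contains a $b$-pair $(y,y')$. As $H'$ is open, we may assume that $(y_v,y_v')=(y,y')$ for almost all $v$. By Witt's theorem, an isometry of $V\otimes F_v$ takes $(y,y')$ to $(y_v,y_v')$. The orthogonal complement of the pair has dimension $3$, so its isometries have arbitrary determinant and spinor norm. Hence the isometry can be chosen to come from $\GG(F_v)$. By strong approximation, a $\GG(F)$-conjugate of $yy'$ lies in $H'$.
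\end{proof}

With $H'=P$ and $b=1$, the lemma and \eqref{eq:free} give $3\mid I$. So $J_2$ or $J_5$ is proper. By \eqref{eq:I},
\[
I\le100800\prod_{v\in T}\frac2{q_v^2-1}.
\]
Thus $I\le1120$, and $I\le210$ if $2\notin T$. If $300\mid I$, the residue fields of $T$ must have orders $4,5$ or $4,9$. Then \eqref{eq:I} gives $15\mid\chi$ or $25\mid\chi$, which is impossible. Hence $J_2$ lies in a subgroup of index $120$. Its preimage $N\subset P$ satisfies $[N:H]\le9$.

It follows that $H$ contains $P_v$ for all $v\ne2$, and hence also $-1\in P_2$. By Lemma \ref{lem:glob}, we reach a contradiction once we find a $0$-pair in $\cL_2$ with $yy'\in H$.

Suppose first that $2\notin T$, so that $H=N$. Take a $0$-pair in $U_2$ that is independent modulo $2$. The image of $yy'$ in $G_2$ is an involution of $\Omega_4^-(4)\cong\SL_2(16)$, and so normalizes a subgroup of order $17$. A $P_2$-conjugate of $yy'$ therefore lies in $N$, as required.

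Suppose now that $2\in T$. Since $[N:H]<17$, all elements of order $17$ of $N$ lie in $H$. Let $\eta$ be a primitive $17$th root of unity. We may identify $U_2$ with $\cO_2[\eta]$, with $Q(s)=\Tr(s\bar s)$. Here $\bar\eta=\eta^{-1}$, and the trace is from $\cO_2[\eta+\bar\eta]$ to $\cO_2$. Let $\eta$ act by multiplication on $U_2$ and fix $e=e_2$. After conjugating, we may assume that its lift of order $17$ lies in $N$. Rescale $e$ so that $Q(e)=2u$ with $u\equiv1\pmod2$.

The elements $1$ and $\eta+\bar\eta$ form a basis of the unramified extension $\cO_2[\eta+\bar\eta]$. So this ring contains an element $\nu$ with
\[
\Tr\nu=(1-u)/2,\qquad\Tr\big(\nu(\eta+\bar\eta)\big)=-u .
\]
It is a unit, and therefore $\nu=s\bar s$ for some $s\in U_2$. The vector $x=e+2s$ satisfies $Q(x)=2$ and $B(x,\eta x)=0$. Hence $y=(x+\eta x)/2$ and $y'=(x-\eta x)/2$ form a $0$-pair in $\cL_2$.

The reflection $\sigma$ in $x$ preserves $\cL_2$. It acts trivially on $\cL_2/(2\cL_2+\cO_2e)$, on which $G_2$ acts faithfully. The rotation defined by $yy'$ is the product of the reflections in $x$ and $\eta x$, namely $(\sigma\eta\sigma^{-1})\eta^{-1}$. So $\pm yy'$ is a product of two elements of order $17$ of $N$. Thus $yy'\in H$, as required.

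\subsection{The case $T=\emptyset$}

Now $\overline\Lambda=W^+$ and $I=7200\chi$. Let $s_1,\dots,s_5$ be the generators of $W$, with $s_1s_2$ of order $5$. Let $\alpha_i$ be the simple roots, with $Q(\alpha_i)=1$. Then $\Lambda$ is the stabilizer of the lattice $\cL$ that they span over the integers of $F$. The group $G_2$ maps isomorphically onto the symplectic group of $\cL/2\cL$ modulo the radical of $B$. We use the element $\rho=s_1s_3s_5s_4$ of order $4$.

\begin{lemma}\label{lem:rho}
The image of $\rho$ in $G_2$ has order $4$ and is conjugate into $17{:}4$. The image in $G_5$ of a lift of $\rho$ is conjugate into $\SL_2(25)$. Finally, $\rho^2$ commutes with an involution $z\in W^+$ whose lifts to $P_2$ have the form $z_\Pi$.
\end{lemma}

\begin{proof}
Let $\omega\in\F_4$ be the class of $(1+\sqrt5)/2$. Modulo $2$, the map $\rho-1$ takes $\alpha_1,\dots,\alpha_5$ to
\[
0,\quad\alpha_3+\omega\alpha_1,\quad\alpha_3+\alpha_4+\alpha_5,\quad\alpha_3+\alpha_5,\quad\alpha_3+\alpha_4+\alpha_5 .
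\]
So $\rho$ acts with order $4$ on the span of $\alpha_4$, $\alpha_3+\omega\alpha_1$, $\alpha_3+\alpha_5$ and $\alpha_2$. The first two vectors span the anisotropic plane $X^2+XY+\omega Y^2$. The third is singular, and is orthogonal to this plane but not to $\alpha_2$. So the span is nondegenerate of minus type, and $\rho$ maps into $\mathrm O_4^-(4)\cong\SL_2(16).2$. This group has a single class of elements of order $4$ \cite{Atlas}, which proves the first assertion.

The rotation angles of $\rho$ are $\pi/2$ and $\pi$, so its lifts have characteristic polynomial $X^4+1$ in $\Sp_4$. An element of order $8$ of $\SL_2(25)$ has the same polynomial. This proves the second assertion, since a semisimple class of $\Sp_4(5)$ is determined by its characteristic polynomial.

In $\langle s_2,\dots,s_5\rangle\cong S_5$, the element $\rho^2$ is conjugate to $s_2s_4$. The latter commutes with the central involution of the finite group $\langle s_1,\dots,s_4\rangle$. This involution is trivial modulo $2$, because $\alpha_1,\dots,\alpha_4$ span a unimodular lattice. Its lifts thus lie in $K$ and have eigenvalues $1,1,-1,-1$, so they have the form $z_\Pi$.
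\end{proof}

Suppose that $J_2$ and $J_5$ are both proper. Then $H$ lies in the preimage $N$ of $\SL_2(16).2\times\SL_2(25).2$, which has index $36000$. This forces $\chi=10$ and $[N:H]=2$. By Lemma \ref{lem:rho}, $N$ contains a conjugate of a lift of $\rho$. Its square lies in $H$, contradicting \eqref{eq:free}.

Since $9\mid I$, it now follows from \eqref{eq:three} and (a) that $J_2$ normalizes a subgroup of order $17$, or that $J_5$ normalizes one of order $13$. In the second case $5^4$ divides $I$, which is impossible. So $H$ lies in the preimage $N$ of $17{:}4$, of index $14400$, and $[N:H]=\chi/2\le7$. In particular $H$ contains $P_v$ for all $v\ne2$.

After conjugating $H$, we may assume that $N$ contains the lifts of $\rho$ and $z$. The four-group $A=\langle z,\rho^2\rangle$ and the cyclic group $\langle\rho\rangle$ act freely on $N/H$. So $[N:H]=4$. The image $\overline N$ of $N$ in the symmetric group of $N/H$ is a $2$-group, hence dihedral of order $8$.

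Let $\overline K$ be the image of $K$ in $\overline N$. Since $\eta$ acts trivially on $\overline K$ and has odd order, $\overline K$ is the image of the centralizer of $\eta$ in $K$. This centralizer is abelian, as $\eta$ has distinct eigenvalues. The quotient $\overline N/\overline K$ is cyclic, so $\overline K$ contains the commutator subgroup $\langle\rho^2\rangle$. It also contains $z$. Hence $\overline K=A$, and $\rho$ acts nontrivially on $\overline K$.

By Section \ref{ss:char}, the map $K\to\overline K$ is therefore given by a pair $(\psi_\gamma,\psi_{\gamma^4})$ with $\gamma\ne\gamma^4$. It kills $-1$, so \eqref{eq:psi} gives $\Tr_{16/2}\gamma=0$. This means that $\gamma+\gamma^4=1$. The solutions of $\xi+\xi^4=1$ form a coset of $\F_4$, and $\Tr_{16/2}(\gamma\omega)=1$. So one of these solutions has $\Tr_{16/2}(\gamma\xi)=0$. For a corresponding plane $\Pi$ we obtain
\[
\psi_\gamma(z_\Pi)=0,\qquad\psi_{\gamma^4}(z_\Pi)=\psi_\gamma(z_\Pi)+\Tr_{16/2}\xi=0 .
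\]
Thus $z_\Pi\in H$, and $H$ contains a conjugate of a lift of $z$. This contradicts \eqref{eq:free} and proves Theorem \ref{thm:four}. \qed

\end{document}
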